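\documentclass[10pt]{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Claim}[Lemma]{Claim}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ob}{\bar\omega}
\newcommand{\pb}{\bar\psi}
\newcommand{\ub}{\bar u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}

\title{Why bars and dipoles? A classification of metastable states in the Navier--Stokes equation with periodic boundary conditions via a nodal domain theorem}
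\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Slightly viscous flows on a two-dimensional torus are observed to settle into long-lived states whose vorticity is an increasing function of the stream function. There are many steady Euler flows of this kind, with any number of vortices, but the ones that typically emerge are ``bars'' and ``dipoles''. In this work we show that the others are excluded, on every flat torus and without any symmetry or smallness assumption. First, a continuous vorticity which locally maximizes the energy among its rearrangements has exactly one positive and one negative region. The same follows for the local entropy maximizers of the statistical theories. Second, we prove a Courant-type bound: a smooth state made of $N$ vortex cells has at least $N-2$ energy-increasing directions compatible with the conservation laws. Third, we deduce that a state which is neither a bar nor a dipole cannot be metastable for the Navier--Stokes equation. Certain smooth perturbations either carry the solution away from the state or keep it away from every steady Euler flow for a time of order $1/\nu$. The proofs rest on translating the nodal domains of the vorticity independently of one another.
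\end{abstract}

\section{Introduction}

The final state of a weakly dissipative system often says little about what one sees in an experiment, because it is reached so late. What one sees instead is a ``metastable'' family. McQuighan and Wayne \cite{MW} single out three features of such a family: (1) its members drift slowly toward the final state, (2) solutions which start near it stay near it, and (3) these solutions approach it much faster than it drifts. They analyze one such family for the periodic Burgers equation, as a model for the Navier--Stokes equation
\begin{equation}\label{eq:NS}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi),\qquad -\Delta\psi=\omega,
\end{equation}
on a flat torus $\T=\R^2/\Lambda$. In this work we study (\ref{eq:NS}) itself, and we ask which states can be metastable at all.

The numerical answer is remarkably simple. In \cite{Matthaeus,Yin} the flow relaxes, long before the viscous time $1/\nu$, to a nearly steady state with $\omega\approx F(\psi)$. The function $F$ is increasing and nonlinear, and it varies from run to run. The pattern, however, is typically either a pair of opposite vortices, called a dipole, or a pair of opposite bands, called a bar. The statistical theories \cite{JM,Miller,RS} produce equations of the form $-\Delta\psi=F(\psi)$, but these also have quadrupoles, octupoles and infinitely many other solutions. In \cite{Yin} their entropies are compared numerically for particular $F$, and the solutions of lower entropy are regarded as local maxima. Such a comparison does not explain why a flow should not be trapped in one of them.

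Most of the rigorous work concerns linear $F$, that is, eigenfunctions of the Laplacian. Beck and Wayne \cite{BW} proposed a mechanism for rapid convergence to sinusoidal bars, which was established and extended to the nonlinear equation in \cite{LX,WZZ,CJWZ}. Linear damping near the sinusoidal dipole is studied in \cite{LX}, and Dahne and Jia \cite{DJ} obtain optimal rates. Orbital stability of first eigenfunctions is proved in \cite{Elgindi,WZ}. In the opposite direction, Cao-Labora, Colombo, Dolce and Ventura \cite{CCDV} show, with computer assistance, that the Taylor--Green quadrupole $\sin x_1\sin x_2$ is unstable.

For nonlinear $F$ the basic tool is the principle of Kelvin and Arnold \cite{Arnold}, developed by Burton \cite{Burton87,Burton05}: stable flows are obtained by maximizing the energy among the rearrangements of a given vorticity. Corvellec and Bouchet \cite{CB} describe the equilibria for nearly linear $F$ by bifurcation theory. On a rectangular torus, symmetrization \cite{BT} produces symmetric \emph{global} maximizers, but it is not a small perturbation and so says nothing about local ones. The index theory of Lin and Zeng \cite{LZ} relates the linearized dynamics to the number of energy-increasing directions, which then has to be computed for each flow. We know of no earlier result which limits the number of vortices for general $F$.

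The goal of this work is to provide one. We show that every local maximizer has exactly two nodal domains (Theorem~\ref{thm:max}), that each additional vortex cell creates an energy-increasing direction (Theorem~\ref{thm:index}), and that one such direction is incompatible with properties (2) and (3) for the unforced nonlinear equation (Theorem~\ref{thm:NS}).

From a technical point of view, the observation behind all three results is the following. Translate the nodal domains of $\omega$ in a common direction at different speeds, and add the second variations of the energy for two orthogonal directions. The sum depends only on the circulations of the domains, and with three domains it can be made to vanish. Most of the work goes into excluding the case in which both terms vanish. The use of nodal domains as test functions is Courant's, and summing over directions is the idea of Earnshaw's theorem and of Lawson and Simons \cite{LS}. Conservation laws have been used to obstruct relaxation before, for example by Dolce and Drivas \cite{DD} in the case of convergence to shear flows.

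\section{Set-up and statement of main results}\label{sec:setup}

The lattice $\Lambda$ is arbitrary. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T)$, and $L^2_0$ for the functions of mean zero. Let $Gf$ be the mean-zero solution of $-\Delta Gf=f-|\T|^{-1}\int f$. Then $\psi=G\omega$, and the kinetic energy is $E(\omega)=\frac12\langle\omega,G\omega\rangle$. Fourier series give, for $f,g\in L^2$,
\begin{equation}\label{eq:G}
\sum_{i=1}^2\langle\partial_if,G\partial_ig\rangle=\langle f,g\rangle-\frac1{|\T|}\int f\int g,
\qquad
\int f\,\nabla Gg=-\int g\,\nabla Gf .
\end{equation}

\subsection{Family of candidate states}

Let $\omega\in L^2_0$ be continuous and not identically zero. Its \emph{nodal domains} are the components of $\{\omega\ne0\}$. A nodal domain is a \emph{cell} if every loop in it is contractible in $\T$. Let $N\ge2$ be the number of nodal domains and $N_c$ the number of cells. If at least two nodal domains are not cells, they all wind around the torus in the same direction, because disjoint loops have intersection number zero. We then call them \emph{bands}. We say that $\omega$ is
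\begin{itemize}
\item a \emph{dipole} if $N=2$;
\item a \emph{bar} if it consists of bands and at most one cell;
\item a \emph{multipole} otherwise, that is, if $N\ge3$ and $N_c\ge2$.
\end{itemize}
The first two classes overlap, as the states $\alpha\cos x_1+\cos x_2$ with $|\alpha|<1$ show.

We consider two kinds of candidates. A \emph{rearrangement} of $\omega$ is a function with the same distribution function. We call $\omega$ a \emph{local maximizer} if $E(h)\le E(\omega)$ for all rearrangements $h$ in some $L^2$ neighborhood of $\omega$. The maximum need not be strict in any sense. Every rearrangement class contains a global maximizer, which is a nondecreasing function of its stream function \cite{Burton87}. If the class contains a continuous function, then this maximizer is continuous, since its range has no gaps.

A \emph{monotone state} is a smooth $\ob\not\equiv0$ with
\[
-\Delta\pb=\ob=F(\pb),\qquad F\in C^\infty(\R),\quad F'>0 .
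\]
It is a steady solution of (\ref{eq:NS}) with $\nu=0$. We set $\ub=\nabla^\perp\pb$ and $\rho=F'(\pb)$, so that $\nabla\ob=\rho\nabla\pb$.

\subsection{The linearized equation}

Linearizing (\ref{eq:NS}) about a monotone state with the time frozen, as in \cite{MW}, gives
\begin{equation}\label{eq:lin}
\partial_tw=\cL w+\nu\Delta w,\qquad \cL w=-\rho\,\ub\cdot\nabla(\cA w),\qquad \cA w=\frac w\rho-Gw .
\end{equation}
Arnold's form is $Q(w,z)=\langle\cA w,z\rangle$, and we write $Q(w)=Q(w,w)$. It is weakly lower semicontinuous on $L^2$, and $\cA\partial_i\ob=0$. Define the closed subspaces
\[
\cK_0=\{g\in L^2:\ub\cdot\nabla g=0\},\qquad
\cK=\{g\in L^2:\ub\cdot\nabla g=c\cdot\ub\text{ for some }c\in\R^2\},\qquad
\cX=\cK^\perp\subset L^2_0 .
\]
The space $\cK_0$ has codimension at most two in $\cK$. Its orthogonal complement is the closure of $\{\ub\cdot\nabla h:h\in C^\infty\}$, the infinitesimal area-preserving displacements of $\ob$, and there $-Q$ is the second variation of the energy. The space $\cX$ consists of those displacements which also carry no impulse.

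Let $\cT$ be the closed span in $L^2_0$ of the solutions $v\in L_0^2$ of $\cL v=0$ and the solutions $v\in H^1\cap L^2_0$ of $\cL v\in\mathrm{span}\{\partial_1\ob,\partial_2\ob\}$. It contains the tangents at $\ob$ to all smooth families of steady or traveling Euler flows. From (\ref{eq:lin}) we have $\cA\cT\subset\cK$. We call $\ob$ \emph{nondegenerate} if the only $v\in\cT$ with $Q(v,z)=0$ for all $z\in\cT$ are the translations $b\cdot\nabla\ob$, $b\in\R^2$.

\subsection{Statement of the main results}

\begin{Theorem}\label{thm:max}
Let $\omega\not\equiv0$ be a continuous local maximizer on a flat torus. Then the sets $\{\omega>0\}$ and $\{\omega<0\}$ are both connected.
\end{Theorem}

\begin{Theorem}\label{thm:index}
Let $\ob$ be a monotone state. Then $Q$ is negative definite on a subspace of $\cX$ of dimension at least $\min(N_c,N-1)-1$. This number equals $N-2$ if all nodal domains are cells, and it is positive for every multipole.
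\end{Theorem}

For a solution of (\ref{eq:NS}), let $d_p(t)$ be the $L^p$ distance from $\omega(t)$ to the set of translates of $\ob$.

\begin{Theorem}\label{thm:NS}
Let $\ob$ be a monotone state which is neither a bar nor a dipole. There is a smooth $w_0\in\cX$ such that for every $M>0$ there exists $\kappa>0$ for which the following hold for all $\nu\ge0$.
\begin{enumerate}
\item[(a)] Let $\omega$ solve (\ref{eq:NS}) with $\omega(0)=\ob+\varepsilon w_0$, where $0<\varepsilon\le\kappa$. Suppose that $\nu t\le\kappa\varepsilon^2$ and
\begin{equation}\label{eq:near}
\sup_{0\le s\le t}d_\infty(s)\le\kappa,\qquad d_2(t)\le M\varepsilon .
\end{equation}
Then
\[
\|u(t)-u_*\|\ge\kappa\varepsilon
\]
for every steady weak solution $u_*\in L^2$ of the Euler equation. The same holds for every traveling wave $u_*$ whose vorticity is within $M\varepsilon$ of a translate of $\ob$ in $H^1$. If $\ob$ is nondegenerate, the second condition in (\ref{eq:near}) is not needed.
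\item[(b)] Let $w$ solve (\ref{eq:lin}) with $w(0)=w_0$. If $\nu t\le\kappa$ and $\|w(s)\|\le M$ for $0\le s\le t$, then $\mathrm{dist}_{L^2}(w(t),\cT)\ge\kappa$.
\end{enumerate}
\end{Theorem}

Here a traveling wave is a flow $u_*=\nabla^\perp G\omega_*$ with $(u_*-b)\cdot\nabla\omega_*=0$ for some $b\in\R^2$.

\begin{Remark}\label{rmk:sharp}
Nodal domains cannot be replaced by extrema in Theorem~\ref{thm:max}. On the hexagonal torus the sum of the three lowest cosines is a global maximizer, by the Poincar\'e inequality, and it has two minima. Cells cannot be replaced by nodal domains in Theorem~\ref{thm:index}. The state $\cos(mx_2)$ has $2m$ bands, and $Q$ is positive on $\cX$ when the period in $x_1$ is less than $2\pi/m$. For the Taylor--Green quadrupole, Theorem~\ref{thm:index} gives two directions, which is the number of unstable eigenvalues found in \cite{CCDV}.
\end{Remark}

\subsection{Justification of bars and dipoles as the only metastable states}

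Condition (\ref{eq:near}) is a quantitative form of property (2). Property (3) would require the solution to approach the steady flows in a time $o(1/\nu)$. By Theorem~\ref{thm:NS}, near a multipole (2) excludes (3). The distance is measured in the velocity, so this rules out relaxation by inviscid mixing as well as by enhanced dissipation. The stable sinusoidal bars behave differently: for them, linear inviscid damping \cite{LX,WZZ} brings $u(t)$ within an arbitrarily small multiple of $\varepsilon$ of $\ub$, in a time independent of $\nu$ and $\varepsilon$ once these are small.

In the statistical theories the word metastable refers to a local maximum of the entropy. Theorem~\ref{thm:max} covers this meaning too.

\begin{Corollary}\label{cor:entropy}
Let $S:L^2_0\to[-\infty,\infty)$ be concave and constant on rearrangement classes. Let $\omega$ be continuous with $-\infty<S(\omega)<S(0)$, and suppose that it locally maximizes $S$ among the vorticities with the same energy. Then $\omega$ has exactly two nodal domains.
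\end{Corollary}

\begin{proof}
Otherwise there are rearrangements $h\to\omega$ with $E(h)>E(\omega)$. Choose $\vartheta<1$ with $E(\vartheta h)=E(\omega)$. Then $\vartheta h\to\omega$ and $S(\vartheta h)\ge\vartheta S(\omega)+(1-\vartheta)S(0)>S(\omega)$.
\end{proof}

This applies to minus the enstrophy. It also applies to the entropies of \cite{JM,Miller,RS}, once they have been maximized over the local distributions with prescribed mean vorticity. In particular, no solution of the sinh-Poisson equation with more than two nodal domains is a local maximum of the entropy.

\section{Second variation problem}\label{sec:second}

In this section we deduce the theorems from three propositions. Section~\ref{sec:formal} explains the mechanism formally, and Section~\ref{sec:rigorous} contains the proofs of the propositions.

Suppose that $\{\omega>0\}$ is the union of two disjoint nonempty open sets $D_1$ and $D_2$, and put $D_3=\{\omega<0\}$. Define
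\begin{equation}\label{eq:split}
f_j=\omega1_{D_j},\quad \Gamma_j=\int f_j,\quad(\xi_1,\xi_2,\xi_3)=\Big(\frac1{\Gamma_1},-\frac1{\Gamma_2},0\Big),\quad f=\sum_j\xi_jf_j,\quad\Psi=Gf .
\end{equation}
Since $\omega=0$ on $\partial D_j$, each $f_j$ is continuous. Moreover $\int f=0$, and $\psi,\Psi\in H^2\cap C^1$.

\begin{Proposition}\label{prop:max}
Let $\omega\not\equiv0$ be a continuous local maximizer. Then $\omega=F(\psi)$ with $F$ continuous and nondecreasing. In the situation (\ref{eq:split}) there are constant vectors $c_\pm$ such that
\[
\nabla\Psi=\xi_j\nabla\psi+c_+\quad\text{on }D_j,\ j=1,2,\qquad\qquad\nabla\Psi=c_-\quad\text{on }D_3 .
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Replacing $\omega$ by $-\omega$ if necessary, we may assume for contradiction that we are in the situation (\ref{eq:split}). Let $B$ be the primitive of $F$ which vanishes on the interval $\{F=0\}$. Then $f_j\nabla\psi$ is the gradient of the $C^1$ function $1_{D_j}B(\psi)$, so $\int f_j\nabla\psi=0$. By (\ref{eq:G}) and Proposition~\ref{prop:max},
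\[
0=-\int f\,\nabla\psi=\int\omega\nabla\Psi=(\Gamma_1+\Gamma_2)(c_+-c_-).
\]
Hence $c_+=c_-=:(c_1,c_2)$. Set
\[
p=\partial_1\psi-i\partial_2\psi,\qquad q=\partial_1\Psi-i\partial_2\Psi-(c_1-ic_2),\qquad\Pi=\prod_{j=1}^3(q-\xi_jp).
\]
The function $\Pi$ is continuous and vanishes wherever $\omega\ne0$. On the open set $\{\Pi\ne0\}$ both $\psi$ and $\Psi$ are therefore harmonic, and $\Pi$ is holomorphic. The maximum principle gives $\Pi\equiv0$.

Thus $(p,q)$ takes its values in the three lines $\{q=\xi_jp\}$, which meet only at the origin. The function which equals $p$ on the first line and $0$ on the other two is Lipschitz, and it has a Lipschitz extension to $\mathbb C^2$. Composing it with $(p,q)$ gives a function $\zeta\in H^1(\T)$. It equals $p$ on $D_1$, equals $0$ on $D_2\cup D_3$, and equals either $p$ or $0$ at every other point. Two $H^1$ functions have the same gradient almost everywhere on the set where they agree, and $(\partial_1+i\partial_2)p=-\omega$. Hence $(\partial_1+i\partial_2)\zeta=-f_1$ almost everywhere. Integrating over $\T$ gives $\Gamma_1=0$, a contradiction.
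\end{proof}

Now let $\ob$ be a monotone state, and let $D_1,\dots,D_n$ be cells, with $2\le n\le N-1$. Put $f_j=\ob1_{D_j}$ and $\Gamma_j=\int f_j$. We now allow the displacements to be vectors:
\[
V=\Big\{\xi\in(\R^2)^n:\sum_j\Gamma_j\xi_j=0\Big\},\qquad w_\xi=\sum_j\xi_j\cdot\nabla f_j .
\]
Let $\xi^\perp\in V$ be obtained by rotating each $\xi_j$ through a right angle.

\begin{Proposition}\label{prop:test}
For every $\xi\in V$ the following hold.
\begin{enumerate}
\item[(i)] $w_\xi\in\cX$.
\item[(ii)] $Q(w_\xi)+Q(w_{\xi^\perp})=0$.
\item[(iii)] If $Q(w_\xi,z)=0$ for all $z\in\cX$, then $\xi=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Take $n=\min(N_c,N-1)$, which we may assume is at least $2$. By (ii), the form $\xi\mapsto Q(w_\xi)$ has as many positive as negative eigenvalues. Since $\dim V=2(n-1)$, it is nonpositive on a subspace $V'$ of dimension $n-1$. Represent $Q$ on $\cX$ by a bounded self-adjoint operator, and let $P$ be its spectral projection for $(-\infty,0)$. If $\xi\in V'$ and $Pw_\xi=0$, then $Q(w_\xi)\le0$ forces $w_\xi$ into the kernel of this operator, and $\xi=0$ by (iii). So the range of $P$ has dimension at least $n-1$.
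\end{proof}

The last ingredient is that the invariants of the linearized Euler equation are almost conserved by (\ref{eq:NS}). The errors depend on time only through $\nu t$.

\begin{Proposition}\label{prop:cons}
Let $\ob$ be a monotone state. There is a space $\cE_0\subset\cK$ of smooth functions, orthogonal to $\partial_1\ob$ and $\partial_2\ob$, whose $L^2$ closure contains $\cA\cT$ and which has the following property. Let $\omega$ be a smooth solution of (\ref{eq:NS}), let $a$ be a $C^1$ path in $\R^2$, and set
\[
w(s)=\omega(\cdot+a(s),s)-\ob,\qquad\mu=\sup_{0\le s\le t}\|w(s)\|_{L^\infty},\qquad R^2=\|w(0)\|^2+\|w(t)\|^2+\nu t .
\]
If $\mu\le1$, then
\begin{equation}\label{eq:consQ}
Q(w(t))\le Q(w(0))+C\mu R^2+C\nu t .
\end{equation}
For each $g\in\cE_0$ there are $\mu_g,C_g>0$ such that
\begin{equation}\label{eq:consg}
|\langle g,w(t)-w(0)\rangle|\le C_gR^2\qquad\text{if }\mu\le\mu_g .
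\end{equation}
The constants do not depend on $\omega$, $a$, $\nu$ or $t$.
\end{Proposition}

We will twice use an elementary fact: if a subspace $\cE$ of a Hilbert space is dense, then its intersection with any closed subspace of finite codimension is dense in that subspace.

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
Smooth functions are dense in $\cK_0^\perp$, and hence in $\cX$. By Theorem~\ref{thm:index} we can choose a smooth $w_0\in\cX$ with $Q(w_0)<0$.

(a) Since $\ob$ has a cell, $\partial_1\ob$ and $\partial_2\ob$ are linearly independent. The translates of $\ob$ therefore form a compact embedded surface in $L^2$, on which the $H^{-1}$, $L^2$, $L^\infty$ and $H^1$ distances are equivalent. For small $\kappa$, projection to the nearest point of this surface gives a smooth path $a(s)$ such that
\[
w(s)\perp\partial_1\ob,\ \partial_2\ob,\qquad\|w(s)\|=d_2(s),\qquad\mu\le C\kappa,\qquad w(0)=\varepsilon(w_0+b_0\cdot\nabla\ob)+\mathcal O(\varepsilon^2),
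\]
where $b_0$ is a fixed vector.

Suppose that the conclusion fails for a sequence $\kappa_n\to0$, with corresponding $\varepsilon_n$, $\nu_n$, $t_n$, $w_n$ and $u_{*,n}$. Translate $u_{*,n}$ to the frame $a_n(t_n)$. Put $r_n=\varepsilon_n+\|w_n(t_n)\|\to0$ and $v_n=w_n(t_n)/r_n$. Along a subsequence, $v_n\rightharpoonup v$ in $L^2$ and $\varepsilon_n/r_n\to\lambda\in[0,1]$.

We first check that $v\in\cT$. By compactness, $(u_{*,n}-\ub)/r_n\to\nabla^\perp Gv$ strongly in $L^2$. If the $u_{*,n}$ are steady, subtract the weak steady equations for $u_{*,n}$ and $\ub$ and divide by $r_n$. The quadratic term is $\mathcal O(r_n)$, and the limit is $\cL v=0$. If they are traveling waves with speeds $b_n$, then $z_n=(\omega_{*,n}-\ob)/r_n$ is bounded in $H^1$ by the equivalence of distances. It converges weakly to $v$, and
\[
\cL z_n-r_n\nabla^\perp Gz_n\cdot\nabla z_n=-\frac{b_n}{r_n}\cdot\nabla\omega_{*,n}.
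\]
Testing against $\partial_1\ob$ and $\partial_2\ob$ shows that $b_n/r_n$ is bounded. Hence $v\in H^1$ and $\cL v\in\mathrm{span}\{\partial_1\ob,\partial_2\ob\}$.

Now apply Proposition~\ref{prop:cons}, in which $R=\mathcal O(r_n)$. Every $g\in\cE_0$ is orthogonal to $w_0+b_0\cdot\nabla\ob$, so (\ref{eq:consg}) gives $\langle g,v\rangle=0$. By density,
\begin{equation}\label{eq:radical}
Q(v,z)=0\qquad\text{for all }z\in\cT .
\end{equation}
Taking $z=v$ and using (\ref{eq:consQ}), we find
\begin{equation}\label{eq:chain}
0=Q(v)\le\limsup Q(v_n)\le\lambda^2Q(w_0).
\end{equation}
Therefore $\lambda=0$, which contradicts $d_2(t_n)\le M\varepsilon_n$.

Suppose that this bound is not assumed, but that $\ob$ is nondegenerate. Since $v$ is orthogonal to the translations, (\ref{eq:radical}) gives $v=0$. Since $\lambda=0$, we have $\|v_n\|\to1$. Hence $\liminf Q(v_n)\ge1/\max\rho>0$, which contradicts (\ref{eq:chain}).

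(b) We have $\langle\cL w,\cA w\rangle=0$. For $g\in\cE_0$ with $\ub\cdot\nabla g=c\cdot\ub$ we also have $\langle\cL w,g\rangle=\langle\cA w,c\cdot\nabla^\perp\ob\rangle=0$. Thus
\[
\frac{\rmd}{\rmd t}Q(w)=\nu\int\Big(-\frac{2|\nabla w|^2}\rho+\big(2+\Delta\rho^{-1}\big)w^2\Big)\le C\nu M^2,\qquad
\frac{\rmd}{\rmd t}\langle w,g\rangle=\nu\langle w,\Delta g\rangle .
\]
If the statement fails for $\kappa_n\to0$, then $w_n(t_n)$ has a weak limit point $v\in\cT$ with $Q(v)\le Q(w_0)<0$ and $v\perp\cE_0$. The last property gives $Q(v)=\langle\cA v,v\rangle=0$, a contradiction.
\end{proof}

\subsection{Overview and formal computation}\label{sec:formal}

Replace each nodal domain by a point vortex at $x_j$ with circulation $\Gamma_j$, where $\sum\Gamma_j=0$. The interaction energy is $\sum_{j<k}\Gamma_j\Gamma_k\mathcal G(x_j-x_k)$, and the Green function satisfies $\Delta\mathcal G=1/|\T|$ away from the origin. Move $x_j$ to $x_j+\eta\xi_je_i$, with scalars $\xi_j$. The second derivatives in $\eta$ for $i=1$ and $i=2$ add up to
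\[
\frac1{|\T|}\sum_{j<k}\Gamma_j\Gamma_k(\xi_j-\xi_k)^2=-\frac1{|\T|}\Big(\sum_j\Gamma_j\xi_j\Big)^2 .
\]
For two vortices this is negative unless both move together, so a pair can be a strict maximum up to translation. For three or more it vanishes on a relative motion. The two second derivatives then have opposite signs, unless both are zero.

The same identity holds exactly for vortices of any size and shape, provided that they are cut apart along $\{\omega=0\}$. If both derivatives vanish, we couple the translation to a deformation of the vortices. The mixed derivative must then vanish as well, and this overdetermines the flow.

\section{Rigorous analysis of the second variation}\label{sec:rigorous}

\subsection{Local maximizers}

Let $\omega$ be a continuous local maximizer. The weak $L^2$ closure of its rearrangement class is the convex set
\[
\cC=\Big\{h\in L^2_0:\int(h-s)_+\le\int(\omega-s)_+\text{ for all }s\in\R\Big\};
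\]
see \cite{ATL}. Working in $\cC$ lets us move one layer of the graph of $\omega$ without moving the others.

\begin{Lemma}\label{lem:layer}
(i) $E(h)\le E(\omega)$ for all $h\in\cC$ sufficiently close to $\omega$ in $L^2$.

(ii) Let $h\in\cC$, let $\beta$ be nondecreasing and $1$-Lipschitz, and let $g$ be a rearrangement of $\beta(h)$. Then $h-\beta(h)+g\in\cC$.
\end{Lemma}

\begin{proof}
(i) Take rearrangements $h_n\rightharpoonup h$. Then $E(h_n)\to E(h)$, and $\|h_n-\omega\|^2=2\langle\omega,\omega-h_n\rangle\to2\langle\omega,\omega-h\rangle$, which is small.

(ii) The function $\alpha(s)=s-\beta(s)$ is also nondecreasing. We have
\[
(\alpha(h)+g-s)_+\le(\alpha(h)-\alpha(s))_++(g-\beta(s))_+ .
\]
The integral of the right side does not change if $g$ is replaced by $\beta(h)$, and the right side then equals $(h-s)_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
\emph{Step 1: the first variation.} By convexity of $\cC$, we have $\langle\psi,h-\omega\rangle\le0$ for all $h\in\cC$. Exchanging the values of $\omega$ on small discs around $x$ and $y$ gives
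\[
(\omega(x)-\omega(y))(\psi(x)-\psi(y))\ge0 .
\]
Suppose that $\psi(x)=\psi(y)$ and $\omega(x)<\omega(y)$. Then $\psi$ is constant on the open set $\{\omega(x)<\omega<\omega(y)\}$, so $\omega=0$ there. This is impossible, since $\omega$ takes all intermediate values. Hence $\omega=F(\psi)$ with $F$ nondecreasing. Since $F$ maps an interval onto an interval, it is continuous.

\emph{Step 2: a two-parameter variation.} Fix $i\in\{1,2\}$, a sign $\sigma$, and levels $0<\delta<s_1<s_2$. For $j=1,2$ the functions $f_j^\delta=(f_j-\delta)_+$ have disjoint compact supports. By Lemma~\ref{lem:layer}, applied to the layer $(\omega-\delta)_+$,
\[
\omega_\eta=\min(\omega,\delta)+\sum_{j=1}^2f_j^\delta(\cdot-\eta\xi_je_i)\in\cC\qquad\text{for small }\eta .
\]
Let $\beta(s)=\sigma\min\{(\sigma s-s_1)_+,s_2-s_1\}$, $g=\beta(\omega)$ and $g_j=g1_{D_j}$. By uniform continuity of $\omega$, for small $\eta$,
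\[
\beta(\omega_\eta)=\sum_{j=1}^3g_j(\cdot-\eta\xi_je_i).
\]
Let $Y$ be a smooth vector field on $\T$ with
\begin{equation}\label{eq:Y}
\mathrm{supp}(\dv Y)\subset\{\sigma\omega>s_2\},
\end{equation}
and let $\Phi_\tau$ be its flow. For small $\eta$, the sets $\{\sigma\omega_\eta\le s\}$ with $s<s_2$ stay at a fixed positive distance from the support of $\dv Y$. For small $\tau$ the flow therefore preserves their areas, and $\beta(\omega_\eta)\circ\Phi_\tau$ is a rearrangement of $\beta(\omega_\eta)$. Using Lemma~\ref{lem:layer} again,
\[
h(\eta,\tau)=\omega_\eta-\beta(\omega_\eta)+\beta(\omega_\eta)\circ\Phi_\tau\in\cC ,
\]
and $E(h)$ has a local maximum at $\eta=\tau=0$.

Write $E(h)=E(\omega)+\langle\psi,h-\omega\rangle+E(h-\omega)$. The function $h$ is a finite sum of fixed $L^2$ functions composed with smooth families of diffeomorphisms. It is therefore differentiable with values in $H^{-1}$. Since $\psi\in H^2$, a change of variables shows that $\langle\psi,h\rangle$ is $C^2$. Hence
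\[
E(h)=E(\omega)+\tfrac12A_i^\delta\eta^2+m_i^\delta\eta\tau+\tfrac12K\tau^2+o(\eta^2+\tau^2).
\]
Here $K$ does not depend on $\delta$, and with $f^\delta=\xi_1f_1^\delta+\xi_2f_2^\delta$ we have
\begin{align*}
A_i^\delta&=\langle\partial_if^\delta,G\partial_if^\delta\rangle+\sum_{j=1}^2\xi_j^2\int f_j^\delta\,\partial_i^2\psi,\\
m_i^\delta&=\int g\,\dv(Y\partial_iGf^\delta)-\sum_{j=1}^3\xi_j\int g_j\,\partial_i\dv(\psi Y).
\end{align*}
Maximality gives $A_i^\delta\le0$ and $(m_i^\delta)^2\le A_i^\delta K$. As $\delta\to0$ the coefficients converge to the same expressions without $\delta$, which we call $A_i$ and $m_i$. By (\ref{eq:G}) and $\int f=0$,
\[
A_1+A_2=\|f\|^2-\sum_j\xi_j^2\int f_j\,\omega=0 .
\]
Therefore $A_1=A_2=0$, and so $m_1=m_2=0$.

\emph{Step 3: the mixed derivative.} Let $B$ now be the primitive of $\beta\circ F$ which vanishes on $\{F=0\}$. Then $g_j\nabla\psi=\nabla(1_{D_j}B(\psi))$, and so
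\[
\int g_j\,\dv(\psi\,\partial_iY)=\int_{D_j}\big(\psi B'(\psi)-B(\psi)\big)\,\partial_i\dv Y=0 .
\]
The last equality holds because $\psi B'(\psi)-B(\psi)$ is constant on $\{\sigma\omega>s_2\}$ and $1_{D_j}\dv Y$ is smooth. Define $\Theta=\Psi-\xi_j\psi$ on $D_j$. This is a harmonic function on $\{\omega\ne0\}$, and the equation $m_i=0$ becomes
\begin{equation}\label{eq:mixed}
\int\beta(\omega)\,\dv(Y\partial_i\Theta)=0 .
\end{equation}
It holds for $i=1,2$, for all $\sigma$, $s_1$, $s_2$, and for all $Y$ satisfying (\ref{eq:Y}).

First take $Y=\nabla^\perp\phi$ with $\phi\in C_c^\infty(\{\omega\ne0\})$. Then (\ref{eq:mixed}) says that $\nabla^\perp\partial_i\Theta\cdot\nabla\beta(\omega)=0$ in the sense of distributions. The Hessian of a harmonic function is invertible wherever it is nonzero. Near such a point every $\beta(\omega)$ is constant, and hence so is $\omega$. If $\nabla^2\Theta$ did not vanish identically on some nodal domain, its zeros there would be isolated, and $\omega$ would be constant on that domain. This is impossible, since $\omega$ vanishes on the boundary. So $\nabla\Theta$ is constant on each nodal domain.

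Finally, let $x,y\in\{\sigma\omega>0\}$ and choose $s_2<\min(|\omega(x)|,|\omega(y)|)$. Let $\chi_x$ and $\chi_y$ be smooth bumps of integral one supported close to $x$ and $y$, and take $Y=\nabla G(\chi_x-\chi_y)$. Then (\ref{eq:mixed}) gives $\nabla\Theta(x)=\nabla\Theta(y)$.
\end{proof}

\subsection{Monotone states}

We use two classical facts about nontrivial solutions of $-\Delta\phi=W\phi$ with $W$ smooth. They do not vanish on an open set \cite{Aronszajn}. On a compact surface, their zero set consists of finitely many critical points together with finitely many regular curves of finite length, which are closed or end at these points \cite{Cheng}. Both facts apply to $\phi=\pb-F^{-1}(0)$, whose zero set is $\{\ob=0\}$. In particular $N$ is finite, and each cell lifts one-to-one to a bounded domain in $\R^2$. Also $\nabla\pb\ne0$ almost everywhere, because $\Delta\pb=0$ almost everywhere on $\{\nabla\pb=0\}$.

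\begin{proof}[Proof of Proposition~\ref{prop:test}]
The functions $f_j$ are Lipschitz, so $w_\xi$ is bounded.

(i) Let $g\in\cK$ with $\ub\cdot\nabla g=c\cdot\ub$, and identify $D_j$ with a lift. Test the equation $\ub\cdot\nabla(g-c\cdot x)=0$ on $D_j$ against $x_i\rho\chi(\ob)$, where $\chi\in C_c^\infty(\R\setminus\{0\})$. This gives
\[
\int_{D_j}(g-c\cdot x)\,\chi(\ob)\,\nabla^\perp\ob=0 .
\]
Letting $\chi$ increase to $1$, we obtain $\int g\nabla f_j=\int_{D_j}(c\cdot x)\nabla f_j=-\Gamma_jc$. Hence $\langle g,w_\xi\rangle=-c\cdot\sum\Gamma_j\xi_j=0$.

(ii) The $2\times2$ matrix $M_{jk}$ with entries $Q(\partial_if_j,\partial_lf_k)$, $i,l=1,2$, is symmetric. We have $\int|\nabla f_j|^2/\rho=\int\nabla f_j\cdot\nabla\pb=\|f_j\|^2$, so (\ref{eq:G}) gives $\mathrm{tr}\,M_{jk}=\Gamma_j\Gamma_k/|\T|$. Therefore
\[
Q(w_\xi)+Q(w_{\xi^\perp})=\sum_{j,k}(\mathrm{tr}\,M_{jk})\,\xi_j\cdot\xi_k=\frac1{|\T|}\Big|\sum_j\Gamma_j\xi_j\Big|^2=0 .
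\]

(iii) The hypothesis says that $\cA w_\xi\in\cX^\perp=\cK$. Let $c$ be the corresponding vector. For a nodal domain $D$, put $\xi_D=\xi_j$ if $D=D_j$, and $\xi_D=0$ otherwise. On any small disc in $D$ the function
\[
\theta=\cA w_\xi-c\cdot x=\xi_D\cdot\nabla\pb-Gw_\xi-c\cdot x
\]
is harmonic and satisfies $\ub\cdot\nabla\theta=0$. By Claim~\ref{claim:harm} below it is constant, so
\begin{equation}\label{eq:jump}
\nabla Gw_\xi=\nabla^2\pb\;\xi_D-c\qquad\text{on }D .
\end{equation}

Suppose that $\xi\ne0$. Since $n<N$, the vectors $\xi_D$ are not all equal. Removing finitely many points does not disconnect $\T$. Hence some component $\gamma$ of $\{\ob=0,\nabla\pb\ne0\}$ separates two domains $D$ and $D'$ with $\xi_D\ne\xi_{D'}$. The left side of (\ref{eq:jump}) is continuous on $\T$, so $\nabla^2\pb\,(\xi_D-\xi_{D'})=0$ on $\gamma$. The symmetric matrix $\nabla^2\pb$ has trace $-\ob=0$ on $\gamma$, and therefore it vanishes there.

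Consequently $\nabla\pb$ is a nonzero constant along $\gamma$. So $\gamma$ is straight and cannot end at a critical point, and it is a closed geodesic. Both $D$ and $D'$ then contain noncontractible loops parallel to $\gamma$. But at least one of them is among the cells $D_j$, which is a contradiction.
\end{proof}

\begin{Claim}\label{claim:harm}
Suppose that $\ob$ has a cell. If $\theta$ is harmonic on a disc in $\{\ob\ne0\}$ and $\ub\cdot\nabla\theta=0$, then $\theta$ is constant.
\end{Claim}

\begin{proof}
Otherwise there is a smaller disc on which $\nabla\theta\ne0$ and $\pb=k(\theta)$ for a smooth function $k$. There $k''(\theta)|\nabla\theta|^2=-F(k(\theta))\ne0$. So the harmonic function $\log|\nabla\theta|$ is a function of $\theta$, and hence an affine function of $\theta$. Writing $\theta=\mathrm{Re}\,H$ with $H$ holomorphic, we get $H'=Ce^{\alpha H}$ with $\alpha$ real. Thus $\theta$ is affine, or it is a constant plus a multiple of $\log|x-x_0|$.

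In either case $Z\cdot\nabla\pb$ vanishes on the disc, where $Z\ne0$ generates a translation or a rotation of the plane. This function solves $-\Delta\phi=\rho\phi$ on $\R^2$, so it vanishes identically. If $Z$ generates a rotation, periodicity allows us to subtract a lattice translate of $Z$, which leaves a nonzero constant field. Hence $\ob$ is constant along a family of parallel lines, and no nodal domain has a bounded lift.
\end{proof}

\subsection{Conservation laws}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
In this proof $\omega=\ob+w$ and $u$ denote the translated fields, so that
\[
\partial_t\omega+(u-\dot a)\cdot\nabla\omega=\nu\Delta\omega .
\]
Modify $F$ outside the range of $\pb$ so that it is affine, with positive slope, near $\pm\infty$. Let $J'=F^{-1}$ and $\mathcal H(\omega)=\int J(\omega)-E(\omega)$. Then
\[
\mathcal H(\ob+w)-\mathcal H(\ob)=\tfrac12Q(w)+\mathcal O(\mu\|w\|^2),\qquad
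\frac{\rmd}{\rmd t}\mathcal H(\omega)=-\nu\int J''(\omega)|\nabla\omega|^2+\nu\|\omega\|^2 .
\]
Integrating in time gives (\ref{eq:consQ}). Since $J''$ is bounded below by a positive constant, it also gives
\begin{equation}\label{eq:diss}
\nu\int_0^t\|\nabla\omega\|^2\,\rmd s\le CR^2 .
\end{equation}

For (\ref{eq:consg}) we need invariants which distinguish the components of a level set. A \emph{regular annulus} is a component $U$ of $\{s_1<\ob<s_2\}$, where $[s_1,s_2]$ contains no critical value of $\ob$. For $k\in C_c^\infty(s_1,s_2)$ the field $1_Uk(\ob)\nabla\ob$ is smooth and curl-free. Hence
\begin{equation}\label{eq:elem}
1_Uk(\ob)\nabla\ob=\nabla g-c
\end{equation}
for a smooth periodic function $g\in\cK$ and a constant vector $c$. Let $\cE$ be the span of all these functions $g$, including the constants. Let $\cE_0$ consist of the elements of $\cE$ which are orthogonal to $\partial_1\ob$ and $\partial_2\ob$. By Claim~\ref{claim:dense} below, $\cA\cT$ lies in the closure of $\cE$. It is orthogonal to $\partial_i\ob$, so it lies in the closure of $\cE_0$.

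To $g$ as in (\ref{eq:elem}) we associate
\[
\Xi(x,y)=g(x)\,(y-\ob(x))+1_U(x)\int_{\ob(x)}^y(y-y')\,k(y')\,\rmd y' .
\]
For $|y-\ob(x)|$ small, the second term vanishes near $\partial U$. So $\Xi$ is smooth in this range, and
\[
\nabla_x\Xi=c\,(y-\ob)-g\nabla\ob,\qquad\nabla_x\partial_y\Xi=c,\qquad\int\Xi(x,\omega)\,\rmd x=\langle g,w\rangle+\mathcal O(\|w\|^2).
\]
If $\mu$ is small, integration by parts gives
\[
\frac{\rmd}{\rmd t}\int\Xi(x,\omega)=\int(u-\dot a)\cdot\big(c\,\omega-c\,\ob-g\nabla\ob\big)-\nu\int\big(c+\partial_y^2\Xi\;\nabla\omega\big)\cdot\nabla\omega .
\]
By (\ref{eq:G}), $\int\omega u=0$. The field $c\,\ob+g\nabla\ob$ is curl-free, because $\nabla g-c$ is parallel to $\nabla\ob$, and so it is orthogonal to $u=\nabla^\perp\psi$. Since $\omega$, $\ob$ and $\nabla\omega$ have mean zero, we are left with
\[
\frac{\rmd}{\rmd t}\int\Xi(x,\omega)=\dot a\cdot\int g\nabla\ob-\nu\int\partial_y^2\Xi\;|\nabla\omega|^2 .
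\]
This identity extends to linear combinations. For $g\in\cE_0$ the first term on the right vanishes, and (\ref{eq:consg}) follows from (\ref{eq:diss}).
\end{proof}

\begin{Claim}\label{claim:dense}
The $L^2$ closure of $\cE$ contains $\cK_0$ and $\cK\cap H^1$.
\end{Claim}

\begin{proof}
By Sard's theorem the critical values of $\ob$ form a compact null set. Since $\nabla\ob\ne0$ almost everywhere, the coarea formula shows that preimages of null sets are null. Thus, up to a null set, $\T$ is a countable disjoint union of regular annuli. In each of them the level sets of $\ob$ are single closed streamlines.

If $g\in\cK_0$, then $g$ is a function of $\ob$ on each annulus. It is therefore an $L^2$ limit of finite sums of functions $1_U\chi(\ob)$ with $\chi\in C_c^\infty(s_1,s_2)$. These satisfy (\ref{eq:elem}) with $k=\chi'$ and $c=0$.

If $g\in\cK\cap H^1$, then on each annulus $g-c\cdot x$ is locally a function of $\ob$. So $\nabla g-c=k(\ob)\nabla\ob$ there, with $k\in L^2(s_1,s_2)$. Hence $\nabla g-c$ is an $L^2$ limit of finite sums of the fields (\ref{eq:elem}). Subtracting the means of these fields and using the Poincar\'e inequality shows that $g$ is a limit of elements of $\cE$.
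\end{proof}

\section{Discussion}

We have given a reason for the selection of bars and dipoles in \cite{Matthaeus,Yin} which does not depend on the function $F$, on the choice of an entropy, or on the shape of the torus. Three regions of vorticity always have a relative motion which the torus does not resist. In the variational setting this leaves exactly two regions. In the dynamical setting bands are also allowed, because they cannot move toward one another without changing the area between them. The argument does not require us to locate any eigenvalue of the non-self-adjoint operator $\cL+\nu\Delta$, and Theorem~\ref{thm:NS} holds whether or not the multipole is exponentially unstable.

Our results are necessary conditions for metastability. They do not show that general initial data relax to a steady state, nor that every bar or dipole attracts nearby solutions. Theorem~\ref{thm:max} does not cover discontinuous vorticities, and Theorems~\ref{thm:index} and \ref{thm:NS} use $F'>0$ in an essential way. For a degenerate multipole, we have not excluded that the perturbation relaxes after first being amplified by a factor which is unbounded as $\varepsilon\to0$. Finally, the examples with extra extrema or extra bands in Remark~\ref{rmk:sharp} live on hexagonal or elongated tori. It would be interesting to know whether, on the square torus, every monotone state with $Q\ge0$ on $\cX$ has the symmetry and monotonicity of a first eigenfunction.

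\appendix
\section{Notation}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Description & Defined in\\
\midrule
$G$, $E$ & Inverse of $-\Delta$; kinetic energy & Section 2\\
$N$, $N_c$ & Number of nodal domains; number of cells & Section 2.1\\
$\ob$, $\pb$, $\ub$, $\rho$ & Monotone state, its stream function and velocity; $F'(\pb)$ & Section 2.1\\
$\cL$, $\cA$, $Q$ & Linearized Euler operator; Arnold's operator and form & Section 2.2\\
$\cK_0$, $\cK$ & Linearized Casimirs, without and with the impulse & Section 2.2\\
$\cX$ & Area-preserving displacements with no impulse & Section 2.2\\
$\cT$ & Infinitesimal steady and traveling flows & Section 2.2\\
$f_j$, $\Gamma_j$, $\xi_j$ & Vorticity, circulation and displacement of $D_j$ & Section 3\\
$\cC$ & Weak closure of the rearrangement class & Section 4.1\\
$\cE$, $\cE_0$ & Smooth elements of $\cK$ built from regular annuli & Section 4.3\\
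\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small
\bibitem{ATL} A. Alvino, G. Trombetti and P.-L. Lions, On optimization problems with prescribed rearrangements, \emph{Nonlinear Anal.} 13 (1989).
\bibitem{Arnold} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, \emph{Dokl. Akad. Nauk SSSR} 162 (1965).
\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{BT} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976).
\bibitem{BW} M. Beck and C. E. Wayne, Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier--Stokes equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 143 (2013).
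\bibitem{Burton87} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, \emph{Math. Ann.} 276 (1987).
\bibitem{Burton05} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005).
\bibitem{CCDV} G. Cao-Labora, M. Colombo, M. Dolce and P. Ventura, Instability of two-dimensional Taylor--Green vortices, arXiv:2601.23040.
\bibitem{CJWZ} Q. Chen, H. Jia, D. Wei and Z. Zhang, Asymptotic stability of the Kolmogorov flow at high Reynolds numbers, arXiv:2510.13181.
\bibitem{Cheng} S.-Y. Cheng, Eigenfunctions and nodal sets, \emph{Comment. Math. Helv.} 51 (1976).
\bibitem{CB} M. Corvellec and F. Bouchet, A complete theory of low-energy phase diagrams for two-dimensional turbulence steady states and equilibria, arXiv:1207.1966.
\bibitem{DJ} J. Dahne and H. Jia, Dynamics of the linearized two-dimensional Euler equation around the symmetric dipole, arXiv:2611.35351.
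\bibitem{DD} M. Dolce and T. D. Drivas, On maximally mixed equilibria of two-dimensional perfect fluids, \emph{Arch. Ration. Mech. Anal.} 246 (2022).
\bibitem{Elgindi} T. M. Elgindi, Remark on the stability of energy maximizers for the 2D Euler equation on $\T^2$, arXiv:2307.12290.
\bibitem{JM} G. Joyce and D. Montgomery, Negative temperature states for the two-dimensional guiding-centre plasma, \emph{J. Plasma Phys.} 10 (1973).
\bibitem{LS} H. B. Lawson and J. Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} 98 (1973).
\bibitem{LX} Z. Lin and M. Xu, Metastability of Kolmogorov flows and inviscid damping of shear flows, \emph{Arch. Ration. Mech. Anal.} 231 (2019).
\bibitem{LZ} Z. Lin and C. Zeng, Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs, \emph{Mem. Amer. Math. Soc.} 275 (2022).
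\bibitem{Matthaeus} W. H. Matthaeus, W. T. Stribling, D. Martinez, S. Oughton and D. Montgomery, Decaying, two-dimensional, Navier--Stokes turbulence at very long times, \emph{Phys. D} 51 (1991).
\bibitem{MW} K. McQuighan and C. E. Wayne, An explanation of metastability in the viscous Burgers equation with periodic boundary conditions via a spectral analysis, arXiv:1601.05363.
\bibitem{Miller} J. Miller, Statistical mechanics of Euler equations in two dimensions, \emph{Phys. Rev. Lett.} 65 (1990).
\bibitem{RS} R. Robert and J. Sommeria, Statistical equilibrium states for two-dimensional flows, \emph{J. Fluid Mech.} 229 (1991).
\bibitem{WZ} G. Wang and B. Zuo, Nonlinear stability of sinusoidal Euler flows on a flat two-torus, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, Linear inviscid damping and enhanced dissipation for the Kolmogorov flow, \emph{Adv. Math.} 362 (2020).
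\bibitem{Yin} Z. Yin, D. C. Montgomery and H. J. H. Clercx, Alternative statistical-mechanical descriptions of decaying two-dimensional turbulence in terms of ``patches'' and ``points'', \emph{Phys. Fluids} 15 (2003).
\end{thebibliography}

\end{document}
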